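\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\Mmf}{\mathfrak{M}}
\newcommand{\Nmf}{\mathfrak{N}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Sfive}{\mathbf{S5}}
\newcommand{\Kfn}{\mathbf{K}\boldsymbol{f}^{\ast n}}
\newcommand{\ALCOud}{\mathcal{ALCO}_{u}^{\iota}}
\newcommand{\md}{\mathit{md}}
\newcommand{\NExpTime}{\textsc{NExpTime}}

\title{Small Models for Modal Free Description Logics\\ with Non-Rigid Designators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In modal free description logics, a name or a definite description may refer to different objects in different worlds, or to nothing. Artale, Kontchakov, Mazzullo and Wolter proved that concept satisfiability in these logics is in \NExpTime{} over $\K^n$ and $\Sfive^n$, with constant and with expanding domains. We give a short direct proof. A small model is built in one pass from the root, by keeping enough elements of each type and exchanging elements of equal type. No quasimodels or preliminary reductions are needed. We then use the same notions to reprove their second main result, decidability over finite acyclic frames with transitive closure and expanding domains.
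\end{abstract}

\section{Introduction}

A \emph{definite description} such as `the officer on duty' picks out different people in different situations, and sometimes nobody. Modal extensions of the free description logic (DL) $\ALCOud$ can express this. With $\Box$ read as `it is known that', the concept
\[
\exists u.\bigl(\{\iota\,\mathsf{OnDuty}\}\sqcap\neg\Box\{\iota\,\mathsf{OnDuty}\}\bigr)
\]
says that someone is the officer on duty without being known to be. Such \emph{non-rigid designators} obstruct the usual small model constructions, which freely duplicate domain elements: a duplicated element can no longer be the unique bearer of a name in any world.

\citet{AKMW24} nevertheless obtained the two upper bounds in Table~\ref{tab:results}, their Theorems~11 and~12. Our aim is to prove both, in full generality, by a simpler argument.

\begin{table}[h]
\centering
\begin{tabular}{llll}\toprule
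logic, $n\ge1$ & domains & problem & upper bound\\\midrule
$\K^n$, $\Sfive^n$ & const., exp. & concept sat. & \NExpTime{} [Th.~\ref{thm:main}]\\
$\Kfn$ & exp. & concept sat.\ under global ontology & decidable [Th.~\ref{thm:acyclic}]\\\bottomrule
\end{tabular}
\caption{Upper bounds for modal extensions of $\ALCOud$}\label{tab:results}
\end{table}

In detail, we replace each world by a finite \emph{sample} of its elements. Two elements of each type are enough for all non-modal constructors. If there are at most $T$ types, then each modal step costs a factor of $T$, so $2T^m$ elements of each type are enough for modal depth $m$. This single invariant gives the \NExpTime{} bound. Descriptions, non-designating names and both kinds of domains are handled directly. For $\Kfn$, we let the samples grow and always choose a witness world of least height.

Complete proofs are in the appendix. The only results they assume are the lemmas of Dickson and K\"onig, and only for $\Kfn$.

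\paragraph{Related Work}
The earlier proofs use quasimodels \citep{GKWZ03}. \citet{Ham16,Ham18} treats the one-variable fragment of first-order $\K$ with counting in two stages. He first prunes a quasimodel, which destroys some witnesses for diamonds, and then repairs it with copies of worlds indexed by products of transpositions of runs. \citet{AM23} treat $\Sfive$ with one modality. \citet{AKMW24} reduce away descriptions, partial names and expanding domains, unfold the model, pass to a quasimodel, and then prune and repair it. Later, \citet{AHKMW25} introduced weak quasimodels, from which quasimodels are recovered by enlarging the frame. Their method also covers the monodic guarded fragment and the monodic two-variable fragment with counting.

Swapping elements of equal type is Hampson's idea, and our tree for $\Sfive^n$ has the shape used by \citet{AKMW24}. Counting up to a threshold is familiar from Ehrenfeucht--Fra\"iss\'e games \citep{Lib04}, and we define roles as in a filtration. The simplification comes from letting the threshold depend on the remaining modal depth. Every witness can then be supplied at the moment it is required, so there is nothing to repair and no need for runs.

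The use of Dickson's Lemma for $\Kfn$ is due to \citet{AKMW24}; well-quasi-orders were applied to expanding domains earlier by \citet{GKWZ06}. Our choice of least height replaces the five rules by which the original proof rewrites a quasimodel.

\section{Preliminaries}\label{sec:prelim}

We use the syntax and semantics of \citet{AKMW24}. \emph{Concepts} are given by
\[
C ::= A \mid \{a\} \mid \{\iota C\} \mid \neg C \mid C\sqcap C \mid \exists r.C \mid \exists u.C \mid \Diamond_i C,
\]
where $A$, $a$ and $r$ are concept, individual and role names, $u$ is the universal role, and $1\le i\le n$. The body $C$ counts as a subconcept of $\{\iota C\}$. The \emph{modal depth} $\md(C)$ is the nesting depth of diamonds in $C$, including those inside descriptions. An \emph{ontology} $\Omc$ is a finite set of inclusions $C\sqsubseteq D$.

An \emph{interpretation} $\Mmf$ with \emph{expanding domains} consists of a frame $(W,R_1,\dots,R_n)$ and, for each $w\in W$, a DL interpretation with a non-empty domain $\Delta^w$, where $wR_iv$ implies $\Delta^w\subseteq\Delta^v$. It has \emph{constant domain} if all the $\Delta^w$ are equal. At $w$ we have $A^w\subseteq\Delta^w$, $r^w\subseteq\Delta^w\times\Delta^w$ and $u^w=\Delta^w\times\Delta^w$. The value $a^w\in\Delta^w$ may depend on $w$ and may be undefined. The connectives $\neg$ and $\sqcap$ are complement in $\Delta^w$ and intersection, and
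\begin{align*}
\{a\}^w &= \{a^w\}\text{ if $a^w$ is defined, and $\emptyset$ otherwise},\\
\{\iota C\}^w &= C^w\text{ if $|C^w|=1$, and $\emptyset$ otherwise},\\
(\exists s.C)^w &= \{d\in\Delta^w\mid (d,e)\in s^w\text{ for some }e\in C^w\}\quad\text{($s$ a role name or $u$)},\\
(\Diamond_iC)^w &= \{d\in\Delta^w\mid d\in C^v\text{ for some $v$ with }wR_iv\}.
\end{align*}
A concept $C_0$ is \emph{satisfied} in $\Mmf$ if $C_0^w\ne\emptyset$ for some $w$. It is satisfied \emph{under the global ontology} $\Omc$ if, in addition, $C^w\subseteq D^w$ for every $C\sqsubseteq D$ in $\Omc$ and every $w\in W$.

The logic $\K^n$ admits all frames, and $\Sfive^n$ those in which each $R_i$ is an equivalence relation. The logic $\Kfn$ admits the finite frames in which $R_1\cup\dots\cup R_n$ has no cycles. It has an extra operator $\Diamond_\ast$, interpreted by the transitive closure of this union.

\section{Samples and Copies}\label{sec:samples}

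Fix an interpretation $\Mmf$, a concept $C_0$, and a finite set $\Sigma$ of concepts that contains $\neg C_0$ and is closed under subconcepts. Let $T=2^{|\Sigma|}$ and $U=\bigcup_{w\in W}\Delta^w$. The \emph{type} of $d\in U$ at $w$ is
\[
t_w(d)=\{C\in\Sigma\mid d\in C^w\}.
\]
Since $\Sigma$ contains $C_0$ and $\neg C_0$, we have $d\in\Delta^w$ iff $t_w(d)\ne\emptyset$. So types also record which elements exist at $w$.

\paragraph{Samples}
Types at $w$ partition $U$ into at most $T$ classes. For $k\ge1$, a \emph{$k$-sample of $w$} is a finite set $S\subseteq U$ that contains at least $\min(k,|E|)$ elements of each class $E$. Clearly, every world has a $k$-sample of size at most $kT$ containing any prescribed element of $U$. Also, a finite superset in $U$ of a $k$-sample is a $k$-sample. Our first lemma says that a $k$-sample can be moved to cover any $k$ elements.

\begin{lemma}\label{lem:exchange}
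Let $S$ be a $k$-sample of $w$, and let $Y\subseteq U$ with $|Y|\le k$. Then there is a permutation $\sigma$ of $U$ that preserves types at $w$, fixes $S\cap Y$ pointwise, and satisfies $Y\subseteq\sigma(S)$.
\end{lemma}

\paragraph{Copies}
A \emph{copy} is a triple $p=(w_p,X_p,f_p)$, where $w_p\in W$ and $f_p\colon X_p\to U$ is an injection whose image is a $2$-sample of $w_p$. We write $t_p(x)=t_{w_p}(f_p(x))$. With $w=w_p$ and $f=f_p$, the copy carries the DL interpretation
\begin{gather*}
\Delta^p=f^{-1}(\Delta^w),\qquad A^p=f^{-1}(A^w),\qquad a^p=f^{-1}(a^w),\\
r^p=\{(x,y)\in\Delta^p\times\Delta^p\mid (f(x),e)\in r^w\text{ for some $e$ with }t_w(e)=t_p(y)\}.
\end{gather*}
Here $a^p$ is undefined if $a^w$ is undefined or lies outside the image of $f$. The domain $\Delta^p$ is non-empty because a sample meets every class.

We shall build interpretations $\Nmf$ whose worlds are the nodes of a tree, each labelled with a copy and interpreted as above. We use the same letter for a node and its label. A concept $C\in\Sigma$ is \emph{preserved at $p$} if its extension in $\Nmf$ is $C^p=f_p^{-1}(C^{w_p})$, that is, $C^p=\{x\in X_p\mid C\in t_p(x)\}$. Only diamonds need attention:

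\begin{lemma}\label{lem:local}
Suppose that the outermost constructor of $C\in\Sigma$ is not a diamond. If all proper subconcepts of $C$ are preserved at $p$, then so is $C$.
\end{lemma}

\section{Reasoning in the Modal Logics}\label{sec:reasoning}

We now turn to the two results of Table~\ref{tab:results}.

\begin{theorem}\label{thm:main}
Let $L\in\{\K^n,\Sfive^n\}$ with $n\ge1$, and assume either constant or expanding domains. Every $L$-satisfiable concept of length $\ell$ is $L$-satisfiable with $2^{O(\ell^2)}$ domain elements and $2^{O(\ell^3)}$ worlds. Hence $L_{\ALCOud}$ concept satisfiability is in \NExpTime{}.
\end{theorem}

The idea is as follows. Suppose that a copy $p$ holds a $kT$-sample of $w_p$, and that one of its elements has a diamond witnessed at $v$. Some $k$-sample of $v$ contains this element and has size at most $kT$. By Lemma~\ref{lem:exchange}, we can move the elements of $p$ to cover it without changing their types at $w_p$. The result is a copy of $v$ with the same elements as $p$, and it supplies the witness.

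\begin{theorem}\label{thm:acyclic}
For $n\ge1$, concept satisfiability under global ontology in $\Kfn_{\ALCOud}$ is decidable with expanding domains.
\end{theorem}

Here we may simply add a $2$-sample at every step, and the task is to bound the depth of the tree. Among all worlds that could serve as the next witness, we copy one of least height. Then no later copy on the branch can have at least as many elements of every type as this choice required, and Dickson's Lemma gives the bound.

\section{Discussion and Future Work}

We have shown that both upper bounds of \citet{AKMW24} for these modal logics follow from one way of copying worlds. Their lower bounds are separate results, which we have not revisited.

Counting up to a larger threshold comes at little cost. To admit concepts `there are at least $c$ instances of $C$' in Theorem~\ref{thm:main}, use $\max(2,c_{\max})$ in place of $2$ in the definition of a copy and in the thresholds, where $c_{\max}$ is the largest such $c$. The argument for descriptions in Lemma~\ref{lem:local} then covers these concepts too, and the model remains exponential even for binary $c$.

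Our method does rely on finite samples preserving non-modal concepts. It therefore does not cover the two-variable fragment with counting treated by \citet{AHKMW25}, which lacks the finite model property. It would be interesting to find an equally direct argument there.

\appendix

\section{Proofs for Section~\ref{sec:samples}}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
For each class $E$ at $w$, we have $|S\cap E|\ge\min(k,|E|)\ge|Y\cap E|$. So $S\setminus Y$ has at least as many elements in $E$ as $Y\setminus S$ does. Pair the elements of $Y\setminus S$ with distinct elements of $S\setminus Y$ of the same type. Let $\sigma$ swap these pairs and fix everything else.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Write $w=w_p$ and $f=f_p$. The concepts $A$ and $\{a\}$ are preserved by definition. The cases $\neg$ and $\sqcap$ hold because preimages respect Boolean operations.

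Let $C=\exists s.D$. The formula defining $r^p$ also yields $u^p=\Delta^p\times\Delta^p$ when applied to $u$, so we need not distinguish the two kinds of role. As $D$ is preserved, $x\in C^p$ iff $f(x)$ has an $s^w$-successor $e$ such that $D\in t_w(e)=t_p(y)$ for some $y\in X_p$. Every type occurring at $w$ is some $t_p(y)$. So the condition just says that $f(x)$ has an $s^w$-successor in $D^w$, that is, $f(x)\in C^w$.

Let $C=\{\iota D\}$. The set $D^w$ is a union of classes, so the image of $f$ contains at least $\min(2,|D^w|)$ of its elements. As $f$ is injective, $D^p=f^{-1}(D^w)$ is a singleton iff $D^w$ is. If both are, then $C^p=D^p$ and $C^w=D^w$. Otherwise $C^p$ and $C^w$ are both empty.
\end{proof}

\section{Proofs for Section~\ref{sec:reasoning}}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\Mmf$ be based on an $L$-frame, with $d_0\in C_0^{w_0}$. Let $\Sigma$ be the set of subconcepts of $\neg C_0$, and put $m=\md(C_0)$ and $k_j=2T^{m-j}$ for $0\le j\le m$. Fix a $k_0$-sample $X$ of $w_0$ with $d_0\in X$ and $|X|\le 2T^{m+1}$.

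\paragraph{The Tree}
We build a tree of copies with $X_p=X$ throughout, maintaining the invariant
\[
\text{if $p$ has depth $j$, then $f_p(X)$ is a $k_j$-sample of $w_p$.}
\]
The root is $(w_0,X,\mathrm{id})$. A node $p$ of depth $j<m$ receives one \emph{$i$-child} $q$ for each $x\in X$ and each $\Diamond_iD\in t_p(x)$. There is one exception: if $L=\Sfive^n$, then an $i$-child receives no $i$-children.

To define $q$, choose $v$ with $w_pR_iv$ and $f_p(x)\in D^v$. Choose a $k_{j+1}$-sample $Y$ of $v$ with $f_p(x)\in Y$ and $|Y|\le k_{j+1}T=k_j$. Apply Lemma~\ref{lem:exchange} at $w_p$ to $S=f_p(X)$ and $Y$, and set
\[
q=(v,X,\sigma\circ f_p).
\]
The invariant holds for $q$ because $Y\subseteq f_q(X)$. Since $\sigma$ fixes $f_p(x)$, we have $D\in t_q(x)$, so $q$ is a witness for $x$ and $\Diamond_iD$. Since $\sigma$ preserves types at $w_p$, every $i$-child $q$ of $p$ satisfies
\begin{equation}\label{eq:edge}
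w_pR_iw_q\qquad\text{and}\qquad t_p(y)=t_{w_p}(f_q(y))\ \text{ for all }y\in X.
\end{equation}

\paragraph{The Interpretation}
The worlds of $\Nmf$ are the nodes. For $\K^n$, let $R_i'$ relate each node to its $i$-children. For $\Sfive^n$, let $R_i'$ be the equivalence relation generated by these pairs. By the exception above, each $R_i'$-class then consists of a node that is not an $i$-child, its \emph{head}, together with the head's $i$-children.

For a child $q$ of $p$, condition~\eqref{eq:edge} gives
\[
\Delta^p=f_q^{-1}(\Delta^{w_p})\subseteq f_q^{-1}(\Delta^{w_q})=\Delta^q.
\]
If $\Mmf$ has constant domain or $L=\Sfive^n$, then $\Delta^{w_p}=\Delta^{w_q}$ and equality holds. So $\Nmf$ is an interpretation of the required kind.

\begin{claim}
If $C\in\Sigma$ and $p$ has depth at most $m-\md(C)$, then $C$ is preserved at $p$.
\end{claim}

\begin{proof}
We use induction on $C$. By Lemma~\ref{lem:local}, only $C=\Diamond_iD$ remains, and then $p$ has depth less than $m$. Every $R_i'$-successor of $p$ is at most one level deeper than $p$, so $D$ is preserved there. It thus suffices to show, for $x\in\Delta^p$, that
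\begin{equation}\label{eq:diamond}
\Diamond_iD\in t_p(x)\quad\text{iff}\quad D\in t_q(x)\text{ for some $q$ with }pR_i'q.
\end{equation}

Let $L=\K^n$. The direction $(\Rightarrow)$ holds by construction. For $(\Leftarrow)$, we have $f_q(x)\in D^{w_q}$, while \eqref{eq:edge} gives $w_pR_iw_q$ and $f_q(x)\in\Delta^{w_p}$. Hence $\Diamond_iD\in t_{w_p}(f_q(x))=t_p(x)$.

Let $L=\Sfive^n$. In $\Mmf$, the concept $\Diamond_iD$ has the same extension at $R_i$-related worlds. So, by~\eqref{eq:edge}, a node and its $i$-children agree on whether $\Diamond_iD$ is in the type of $x$. All nodes in the $R_i'$-class of $p$ therefore agree on this. For $(\Rightarrow)$, the head of the class has depth less than $m$, so one of its $i$-children is a witness. For $(\Leftarrow)$, reflexivity of $R_i$ gives $\Diamond_iD\in t_q(x)$, and so $\Diamond_iD\in t_p(x)$.
\end{proof}

By the claim, $d_0$ belongs to $C_0$ at the root of $\Nmf$. As $|\Sigma|\le\ell+1$ and $m\le\ell$, there are at most $|X|\le2T^{m+1}=2^{O(\ell^2)}$ elements and at most $(1+|X|\,|\Sigma|)^m=2^{O(\ell^3)}$ worlds. To decide satisfiability, guess an interpretation of this size for the symbols of $C_0$, check the frame and domain conditions, and evaluate the subconcepts of $C_0$. These checks take time polynomial in $\ell$ and the size of the interpretation.\qed

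\subsection{Proof of Theorem~\ref{thm:acyclic}}

Let $\Mmf$ be based on a $\Kfn$-frame and satisfy $\Omc$, with $d_0\in C_0^{w_0}$. Let $\Sigma$ consist of the subconcepts of $\neg C_0$ and of the concepts in $\Omc$. The \emph{height} $h(w)$ is the length of a longest path from $w$ along $R_1\cup\dots\cup R_n$. A world $w$ \emph{realises} a map $\lambda\colon Z\to2^\Sigma$ if some injection $g\colon Z\to U$ has $t_w(g(z))=\lambda(z)$ for all $z\in Z$.

\paragraph{The Tree}
The root is $(w_0,X,\mathrm{id})$, where $X$ is a $2$-sample of $w_0$ with $d_0\in X$ and $|X|\le2T$. A node $p$ receives one child $q$ for each $x\in X_p$ and each diamond concept in $t_p(x)$. First choose an edge $w_pR_iv$ as follows:
\begin{itemize}
\item for $\Diamond_iD$, take this $i$ and a $v$ with $f_p(x)\in D^v$;
\item for $\Diamond_\ast D$, take the first edge of a witnessing path, so that $f_p(x)\in D^v\cup(\Diamond_\ast D)^v$.
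\end{itemize}
The world $v$ realises the map $\lambda_q\colon y\mapsto t_v(f_p(y))$ on $X_p$. Let $w_q$ be a world of \emph{least height} that realises $\lambda_q$, say by $g$. Adding at most $2T$ fresh elements to $X_p$, extend $g$ to an injection $f_q\colon X_q\to U$ whose image is a $2$-sample of $w_q$. Make $q$ an $i$-child of $p$. Then $h(w_q)\le h(v)<h(w_p)$, so the tree is finite, and
\begin{equation}\label{eq:edge2}
w_pR_iv\qquad\text{and}\qquad t_q(y)=t_v(f_p(y))\ \text{ for all }y\in X_p.
\end{equation}

\paragraph{The Interpretation}
Let $\Nmf$ be based on this tree, with $R_i'$ relating each node to its $i$-children. By~\eqref{eq:edge2}, $\Delta^p\subseteq f_p^{-1}(\Delta^v)\subseteq\Delta^q$, so the domains expand.

We show that every $C\in\Sigma$ is preserved at every node $p$, by induction from the leaves to the root and, at each node, on $C$. By Lemma~\ref{lem:local}, only diamonds remain. For $x\in\Delta^p$, we have
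\begin{align*}
\Diamond_iD\in t_p(x)&\quad\text{iff}\quad\text{$t_q(x)$ contains $D$, for some $i$-child $q$ of $p$},\\
\Diamond_\ast D\in t_p(x)&\quad\text{iff}\quad\text{$t_q(x)$ contains $D$ or $\Diamond_\ast D$, for some child $q$ of $p$},
\end{align*}
whenever the diamond concept is in $\Sigma$. In both lines, $(\Rightarrow)$ holds by construction and $(\Leftarrow)$ by~\eqref{eq:edge2}. As all of $\Sigma$ is preserved at the children of $p$, the right-hand sides say that $x\in(\Diamond_iD)^p$ and $x\in(\Diamond_\ast D)^p$, respectively. This completes the induction. Preimages respect inclusions, so $\Nmf$ satisfies $C_0$ under $\Omc$.

\paragraph{The Bound}
Consider a branch $p_0,\dots,p_l$ from the root. For $1\le j\le l$, let $\boldsymbol{x}_j\in\mathbb{N}^T$ count how often $\lambda_{p_j}$ takes each value. Its entries sum to $|X_{p_{j-1}}|\le2Tj$. Suppose that $j<k$ and $\boldsymbol{x}_j\le\boldsymbol{x}_k$ componentwise. Then $w_{p_k}$, which realises $\lambda_{p_k}$, also realises $\lambda_{p_j}$. But $h(w_{p_k})<h(w_{p_j})$, contrary to the choice of $w_{p_j}$. So the sequence $\boldsymbol{x}_1,\dots,\boldsymbol{x}_l$ is \emph{bad}: it has no such pair $j<k$.

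The last step is standard; see \citet{FFSS11}. The bad sequences in $\mathbb{N}^T$ whose $j$th term has sum at most $2Tj$ form a finitely branching tree under extension. Dickson's Lemma \citep{Dic13} states that no infinite sequence in $\mathbb{N}^T$ is bad, so this tree has no infinite branch. By K\"onig's Lemma it is finite, and exhaustive search computes its depth $H$ from $T$.

Thus $\Nmf$ has depth at most $H$, and each node has at most $2T(H+1)$ elements and at most $2T(H+1)|\Sigma|$ children. Up to isomorphism, there are finitely many such interpretations of the symbols in $C_0$ and $\Omc$. Checking them all decides satisfiability.\qed

\end{document}
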